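\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Gram}{Gram}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\lc}{lc}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
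\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Factorizations of Matrix Polynomials]{Factorizations of All Sizes of Positive Semidefinite Univariate Matrix Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M$ be a positive semidefinite real $n\times n$ matrix polynomial in one variable. If $\det(M)$ is square free of degree $2d>0$, a theorem of Hanselka and Sinn matches the classes of factorizations $M=Q^TQ$ with $n+1$ rows with the $2^{d-1}$ representations of $\det(M)$ as a sum of two squares. We remove the restrictions on the number of rows and on the determinant.

For square free determinant, the classes of factorizations with $n+k$ rows form a space homeomorphic to $(S^{k-1})^d/\Or_k$, and the Gram spectrahedron of $M$ is homeomorphic to the elliptope by a map that lowers every rank by $n$. For arbitrary $M$ and any number of rows, we show that the space of classes depends only on the Smith normal form, decompose it along the zeros of the determinant, and compute its dimension and its number of connected components.
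\end{abstract}
\maketitle

\section*{Introduction}
Let $\K$ be $\R$ or $\C$, and let $M\in\Her_n(\K[t])$ be positive semidefinite at every real point. This property is certified by a factorization
\[
M=Q^*Q,\qquad Q\in\Mat_{r\times n}(\K[t]).
\]
Two factorizations are equivalent if they differ by a constant unitary matrix on the left. We write $\Phi_r(M)$ for the space of equivalence classes. It is the set of points of rank at most $r$ in a compact convex set, the Gram spectrahedron $\Gram(M)$. Our aim is to describe $\Phi_r(M)$ for all $r$ and all $M$. In this introduction we assume $\det(M)\neq0$, which is no loss of generality by Lemma~\ref{lem:reduced}.

Over $\R$, Blekherman, Plaumann, Sinn and Vinzant \cite{BPSV} showed that $n+1$ rows always suffice, and they conjectured the generic number of classes with $n+1$ rows. Hanselka and Sinn proved this conjecture. Their main theorem \cite[Corollary~4.7]{HS} is a bijection between $\Phi_{n+1}(M)$ and $\Phi_2(\det(M))$ when $\det(M)$ is square free. The complex counterpart for square factors is \cite[Corollary~4.2]{HS}, see also \cite{ESS}. Hanselka and Sinn further proved that a real square factor exists exactly when $\det(M)$ is a square, and Gift and Woerdeman \cite{GW} gave a constructive proof of this. For more rows, precise information is available when $n=1$. Scheiderer \cite{Sch} computed the dimension of the set of extreme points of each rank for a general positive polynomial, and for sextics the Gram spectrahedron is bounded by a Kummer surface \cite{ORSV,CPSV}.

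Our first result extends the count of Hanselka and Sinn to every number of rows. The \emph{elliptope} $\cE_d$ is the set of positive semidefinite real $d\times d$ matrices with all diagonal entries equal to one.

\begin{thm*}[Corollary~\ref{cor:spheres}]
Let $M\in\Sym_n(\R[t])$ be positive semidefinite with square free determinant of degree $2d>0$. For every $k\geq1$ there is a homeomorphism
\[
\Phi_{n+k}(M)\cong (S^{k-1})^d/\Or_k,
\]
where $\Or_k$ acts diagonally. Moreover, there is a homeomorphism $\Gram(M)\to\cE_d$ that lowers the rank of every point by exactly $n$.
\end{thm*}

For $k=1$ this gives the $2^{d-1}$ points of $\{\pm1\}^d/\{\pm1\}$. For $k=2$ it gives a torus of dimension $d-1$ modulo inversion. To our knowledge the theorem is new already for $n=1$.

The correspondence with the determinant also extends to all sizes, and it is algebraic. The reduction to the Smith normal form in the next theorem was obtained in \cite[Theorem~4.1, Corollary~4.6]{HS} for $n$ and $n+1$ rows, as a bijection of sets.

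\begin{thm*}[Theorem~\ref{thm:smith} and Corollary~\ref{cor:det}]
Let $M\in\Her_n(\K[t])$ be positive semidefinite with monic Smith normal form $D$. There is a rank preserving biregular map $\Gram(M)\to\Gram(D)$. If $\rk M(z)\geq n-1$ for all $z\in\C\setminus\R$, then there are biregular maps
\[
\Phi_{n+k}(M)\to\Phi_{1+k}(\det(M))\qquad\text{for all }k\geq0.
\]
For $\K=\R$ the rank condition is also necessary for this.
\end{thm*}

For arbitrary $M$, we show that $\Phi_{n+k}(M)$ is the quotient by a compact group of a product with one factor for each zero of $\det(M)$ in the upper half plane (Theorem~\ref{thm:product}). The study of these factors yields a count that needs no hypothesis on the determinant.

\begin{thm*}[Theorem~\ref{thm:general}]
Let $M\in\Sym_n(\R[t])$ be positive semidefinite, and let $\det(M)$ have $2d$ non-real zeros, counted with multiplicity. Let $\delta_p$ be the greatest common divisor of the $p\times p$ minors of $M$, with $\delta_p=1$ for $p\leq0$. Let $h_p$ be the largest degree of a real polynomial without real zeros whose square divides $\delta_p$.
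\begin{enumerate}[\rm(a)]
\item Let $0\leq k\leq d$, and assume that $\det(M)$ is a square if $k=0$. Then
\[
\dim\Phi_{n+k}(M)=(k-1)d-\binom k2+h_{n-k}+h_{n-k-2}+h_{n-k-4}+\cdots.
\]
\item For $k\geq2$ the space $\Phi_{n+k}(M)$ is connected.
\item Among the zeros of $\det(M)$ in the upper half plane, let $\kappa$ be the number of those where $M$ has corank at least two, and let $m_1,\dots,m_l$ be the multiplicities of the others. Put $\eta=1$ if $\det(M)$ is a square and $\eta=0$ if not. Then $\Phi_{n+1}(M)$ has exactly
\[
2^{\kappa-1}\Bigl(\eta+\prod_{j=1}^l(m_j+1)\Bigr)
\]
connected components. It is finite if and only if $\delta_{n-1}$ has no multiple non-real zero.
\end{enumerate}
\end{thm*}

Theorem~\ref{thm:general} also counts the components of $\Phi_n(M)$. In Remark~\ref{rem:question} we give a negative answer to the question posed at the end of Section~4 of \cite{HS}.

\subsection*{Reader's Guide}
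Section~\ref{sec:prelim} normalizes factorizations at $t=\infty$. The argument then has three steps.
\begin{itemize}
\item Section~\ref{sec:lagrange} identifies Gram matrices with Lagrangian subspaces of the cokernel of $M$. This adapts a method from the theory of Riccati equations \cite{LR}. It was applied to real square factors in \cite{GW}, and non-square spectral factors are treated by Riccati inequalities in \cite{LMP,PR}. What we need is a formulation that refers to nothing but the cokernel.
\item Section~\ref{sec:product} separates the zeros of the determinant by degenerating the projective line to a pair of lines. The spaces involved can be singular, so we trivialize the family by constructing a vector field directly. Chen and Nadler \cite{CN} use a nodal degeneration in a similar spirit for spaces of quasi-maps.
\item Section~\ref{sec:local} treats a single pair of conjugate zeros. The induction on the largest elementary divisor is patterned on the recursions for local densities of quadratic forms, see \cite{Kat}, and the count of components uses Kneser's idea of neighbors \cite{Kne}.
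\end{itemize}
Section~\ref{sec:proofs} deduces the theorems above.

\section{Preliminaries}\label{sec:prelim}
We use the following conventions.
\begin{itemize}
\item The star denotes the conjugate transpose and fixes all variables. We write $\Un_k$ for the group of constant unitary $k\times k$ matrices over $\K$, so $\Un_k=\Or_k$ if $\K=\R$. Diagonal matrices are written $\langle a_1,\dots,a_n\rangle$.
\item $F_r(M)$ is the set of all $Q\in\Mat_{r\times n}(\K[t])$ with $Q^*Q=M$, and $\Phi_r(M)=F_r(M)/\Un_r$. If $\deg M_{jj}=2d_j$, then the $j$-th column of $Q$ has degree at most $d_j$. The set $F_r(M)$ is compact.
\item A \emph{Gram matrix} of $M$ is a matrix $G\in\Mat_n(\K[s,t])$ with $G(t,t)=M$ and entries
\[
G_{ij}=\sum_{a\leq d_i,\ b\leq d_j}g_{(i,a),(j,b)}\,s^at^b,
\]
such that the coefficient matrix $(g_{(i,a),(j,b)})$ is hermitian. Rank and semidefiniteness of $G$ refer to the coefficient matrix. The positive semidefinite Gram matrices form $\Gram(M)$. The map $Q\mapsto Q^*(s)Q(t)$ identifies $\Phi_r(M)$ with the set of points of rank at most $r$ in $\Gram(M)$, compare \cite[Section~1]{CPSV}.
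\item For $z\in\C\setminus\R$, the \emph{type} $\la_z$ of $M$ at $z$ is the partition $\la_{z,1}\geq\la_{z,2}\geq\cdots$ formed by the orders of vanishing at $z$ of the nonzero invariant factors of $M$. Since $M$ is hermitian, $\la_z=\la_{\bar z}$. If $\det(M)\neq0$, then the sum $|\la_z|$ of the parts is the multiplicity of $z$ in $\det(M)$, and the number of parts is the corank of $M(z)$.
\item Rational functions are expanded at $t=\infty$. We write $f_+$ for the polynomial part of $f$ and $\res f$ for the coefficient of $t^{-1}$.
\item A bijection between semialgebraic sets is \emph{biregular} if it and its inverse are given locally by real rational functions without poles. The empty set has dimension $-\infty$.
\end{itemize}

\subsection{Normalized Factorizations}
We call a positive semidefinite matrix $M\in\Her_n(\K[t])$ \emph{reduced} if $\det(M)$ has no real zero and
\[
\lim_{t\to\infty}\Delta^{-1}M\Delta^{-1}=\1_n,\qquad\text{where }\Delta=\langle t^{d_1},\dots,t^{d_n}\rangle.
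\]
In this case $\det(M)$ is monic of degree $2d$ with $d=\sum_jd_j$.

\begin{lem}\label{lem:reduced}
Let $M$ be positive semidefinite of any size and of rank $n$ over $\K(t)$. Then $M=S^*M_0S$, where $S$ is a polynomial matrix and $M_0$ is reduced of size $n$ with the same types as $M$, such that $Q\mapsto QS$ is a bijection $F_r(M_0)\to F_r(M)$ for every $r$.
\end{lem}
\begin{proof}
The kernel of $M$ is a direct summand of the free module on which $M$ acts, and every factor of $M$ annihilates it. So we may assume $\det(M)\neq0$. Suppose that $M(a)$ is singular for some $a\in\R$. After a constant change of basis, $M(a)e_1=0$. Since $M_{11}\geq0$, we have $M=S^*M_1S$ with $S=\langle t-a,1,\dots,1\rangle$ and $M_1$ polynomial, and the first column of every factor of $M$ is divisible by $t-a$. Finitely many such steps remove all real zeros of the determinant without changing the types.

The remaining steps are changes of basis over $\K[t]$. The limit $M_\infty$ of $\Delta^{-1}M\Delta^{-1}$ exists because $|M_{ij}|^2\leq M_{ii}M_{jj}$ on $\R$. If $M_\infty x=0$ with $x\neq0$, choose $j$ with $x_j\neq0$ and $d_j$ maximal, and replace $e_j$ by $t^{d_j}\Delta^{-1}x$. This lowers $d_j$. Hence we may assume that $M_\infty$ is positive definite and that $d_1\leq\dots\leq d_n$. Write $M_\infty=B^*B$ with $B$ upper triangular and take $S=\Delta^{-1}B\Delta$, which is invertible over $\K[t]$.
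\end{proof}

In particular, $\Gram(M)$ and $\Gram(M_0)$ are linearly isomorphic with ranks preserved. For reduced $M$ and $k\geq0$ put
\[
X_k(M)=\Bigl\{\,Q\in F_{n+k}(M)\Bigm|\lim_{t\to\infty}Q\Delta^{-1}=E\,\Bigr\},\qquad E=\begin{pmatrix}\1_n\\0\end{pmatrix}.
\]
The group $\Un_k$ acts on $X_k(M)$ through the last $k$ rows. For every $Q\in F_{n+k}(M)$ the limit of $Q\Delta^{-1}$ has orthonormal columns. Therefore
\begin{equation}\label{eq:quotient}
\Phi_{n+k}(M)=X_k(M)/\Un_k.
\end{equation}

\section{A Lagrangian Model for Gram Matrices}\label{sec:lagrange}
In this section we describe $\Gram(M)$ and $X_k(M)$ in terms of the cokernel of $M$.

\subsection{Linking Spaces}
A \emph{linking space} is a finite dimensional $\K[t]$-module $T$ with a non-degenerate hermitian form $\beta\colon T\times T\to\K$, such that $t$ is self-adjoint and has no real eigenvalue. It carries a second hermitian form
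\[
\gamma(x,y)=-\beta(x,ty).
\]
Orthogonality refers to $\beta$. A $\K$-subspace $L$ is \emph{isotropic} if $L\subseteq L^\perp$ and \emph{Lagrangian} if $L=L^\perp$. We put
\[
Y_k(T)=\{\,(L,c)\mid L\text{ Lagrangian},\ c\colon L\to\K^k\text{ linear},\ \gamma(x,y)=c(x)^*c(y)\text{ on }L\,\}.
\]
The next lemma is a special case of the canonical form for self-adjoint operators on indefinite inner product spaces, see \cite[Chapter~2]{LR}.

\begin{lem}\label{lem:isometry}
If two linking spaces are isomorphic as modules, then some module isomorphism between them is an isometry.
\end{lem}
\begin{proof}
Let $\beta$ and $\beta'$ be two such forms on one module $T$. Then $\beta'(x,y)=\beta(x,Ay)$ for a $\beta$-self-adjoint module automorphism $A$. We need a module automorphism $B$ with $B^\dagger B=A$, where $\dagger$ is the $\beta$-adjoint. For $\K=\R$, the algebra of operators $\R[t,A]$ is a product of artinian local rings with residue field $\C$. The unit $A$ has a square root $B$ in it, and $B^\dagger=B$. For $\K=\C$, write $T=T_+\oplus T_-$ according to the half plane containing the eigenvalues of $t$. Both summands are isotropic. Take $B=A$ on $T_+$ and $B=1$ on $T_-$.
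\end{proof}

For the rest of this section let $M$ be reduced. Then
\[
T_M=\K[t]^n/M\K[t]^n,\qquad\beta(x,y)=\res(x^*M^{-1}y)
\]
is a linking space of dimension $2d$. Let $W$ be the space of all $x\in\K[t]^n$ with $\deg x_j<d_j$ for all $j$. For $x\in W$ put $\lc(x)=\res(\Delta^{-1}x)\in\K^n$.

\begin{lem}\label{lem:W}
The space $W$ embeds in $T_M$ as a Lagrangian subspace that contains no nonzero submodule. On $W$ we have $\gamma(x,y)=-\lc(x)^*\lc(y)$.
\end{lem}
\begin{proof}
Let $x,y\in W$. Since $\Delta M^{-1}\Delta\to\1_n$, we have $M^{-1}x=O(t^{-1})$, so $W\to T_M$ is injective. We also have
\[
x^*M^{-1}y=\lc(x)^*\lc(y)\,t^{-2}+O(t^{-3}).
\]
This gives the formula for $\gamma$ and, as $\dim W=d$, shows that $W$ is Lagrangian. If $x$ lies in a submodule $U\subseteq W$, then $\gamma(x,x)=0$ and so $\lc(x)=0$. Thus the polynomial vector $tx$ lies in $W$, and hence in $U$. Iterating gives $x=0$.
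\end{proof}

\subsection{From Gram Matrices to Lagrangian Subspaces}
The Lagrangian subspaces attached to Gram matrices will be the complements of $W$.

\begin{prop}\label{prop:model}
There is a biregular map $G\mapsto L_G$ from $\Gram(M)$ onto the set of Lagrangian subspaces of $T_M$ on which $\gamma$ is positive semidefinite. It satisfies
\[
\rk G=n+\rk(\gamma|_{L_G}).
\]
For every $k\geq0$ it lifts to a $\Un_k$-equivariant biregular map $X_k(M)\to Y_k(T_M)$.
\end{prop}
\begin{proof}
Let $H$ be the span of the vectors $t^{-a}e_j$ with $1\leq a\leq d_j$. The pairing $\res(x^*h)$ between $W$ and $H$ is perfect. For any Gram matrix $G$, semidefinite or not, define $\iota_G\colon H\to\K[t]^n$ by
\[
(\iota_Gh)(s)=\res_t\Bigl(\frac{G(s,t)-G(s,s)}{t-s}\,h(t)\Bigr),
\]
and let $L_G$ be the image of $\iota_G$ in $T_M$.

The coefficients $g_{(i,d_i),(j,d_j)}$ of $G$ form the block $\1_n$. Completing the square, we can write
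\[
G=Q^*(s)JQ(t),\qquad Q=\begin{pmatrix}P\\C\end{pmatrix},\qquad Q\Delta^{-1}\to E,\qquad J=\1_n\oplus J',
\]
with $J'$ constant and hermitian. Here the $i$-th row of $P$ is the coefficient of $s^{d_i}$ in the $i$-th row of $G$. Put $c_Q(h)=\res(Ch)$. The Schur complement of the block $\1_n$ in $G$ is the matrix of the form $c_Q(h)^*J'c_Q(h')$ on $H$.

Let $h\in H$, and put $v=(Qh)_+$ and $w=Qh-v$. Checking on monomials shows that $v(s)=\res_t\bigl((t-s)^{-1}(Q(t)-Q(s))h(t)\bigr)$. Hence
\begin{equation}\label{eq:iota}
\iota_Gh=Q^*Jv=Mh-Q^*Jw.
\end{equation}
For $x\in W$, both $QM^{-1}x$ and $w$ are $O(t^{-1})$, so
\begin{equation}\label{eq:dual}
\beta(x,\iota_Gh)=\res(x^*h).
\end{equation}
The hermitian matrix $\Pi=J-JQM^{-1}Q^*J$ satisfies $\Pi Q=0$ and tends to $0\oplus J'$ at infinity. If $v'$ and $w'$ belong to $h'\in H$, it follows that
\[
(\iota_Gh)^*M^{-1}\iota_Gh'=v^*Jv'-w^*\Pi w'=v^*Jv'-c_Q(h)^*J'c_Q(h')\,t^{-2}+O(t^{-3}).
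\]
Since $v^*Jv'$ is a polynomial, we obtain
\begin{equation}\label{eq:schur}
\beta(\iota_Gh,\iota_Gh')=0,\qquad\gamma(\iota_Gh,\iota_Gh')=c_Q(h)^*J'c_Q(h').
\end{equation}
By \eqref{eq:dual} and \eqref{eq:schur}, $\iota_G$ maps $H$ isomorphically onto a Lagrangian complement of $W$, and $\gamma|_{L_G}$ corresponds to the Schur complement. This proves the rank formula. It also shows that $G$ is positive semidefinite exactly when $\gamma|_{L_G}$ is.

Fix one Gram matrix $G_0$. The others are $G=G_0+(t-s)K(s,t)$, where $K$ has an arbitrary skew-hermitian coefficient matrix indexed by the pairs $(j,a)$ with $a<d_j$. The difference $\iota_G-\iota_{G_0}$ is the map $h\mapsto\res_t(K(s,t)h(t))$. It runs exactly once through the linear maps $H\to W$ that are skew-hermitian for the pairing. Thus $G\mapsto L_G$ is the standard affine chart of the Lagrangian Grassmannian that consists of all Lagrangian complements of $W$.

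Now let $L$ be any Lagrangian subspace on which $\gamma$ is positive semidefinite, and let $x\in L\cap W$. Since $\gamma|_W$ is negative semidefinite, $\gamma(x,x)=0$. So $x$ lies in the radicals of both $\gamma|_L$ and $\gamma|_W$, which means $tx\in L^\perp\cap W^\perp=L\cap W$. By Lemma~\ref{lem:W}, $L\cap W=0$. Hence $L$ lies in the chart, and the first claim follows.

Finally, giving an element $Q$ of $X_k(M)$ is the same as giving its Gram matrix $G$ together with a linear map $c_Q\colon H\to\K^k$ that factors the Schur complement. By \eqref{eq:schur} with $J'=\1_k$, the required lift is $Q\mapsto(L_G,c_Q\circ\iota_G^{-1})$.
\end{proof}

\section{Separating the Zeros of the Determinant}\label{sec:product}
For a partition $\la=(\la_1,\dots,\la_m)$ we abbreviate
\[
X_k(\la)=X_k\bigl(\langle(t^2+1)^{\la_1},\dots,(t^2+1)^{\la_m}\rangle\bigr).
\]
For the empty partition this is a point. We show that these spaces are the building blocks of all $X_k(M)$.

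\begin{prop}\label{prop:split}
Let $D_1$ and $D_2$ be diagonal $n\times n$ matrices whose diagonal entries are monic real polynomials without real zeros. Assume that $z_1-z_2\notin[0,\infty)$ whenever $z_1$ is a zero of $\det(D_1)$ and $z_2$ is a zero of $\det(D_2)$. Then there is a $\Un_k$-equivariant homeomorphism
\[
X_k(D_1D_2)\cong X_k(D_1)\times X_k(D_2).
\]
\end{prop}
\begin{proof}
\emph{Step 1: The family.} Let $2a_j$ and $2b_j$ be the degrees of the $j$-th diagonal entries of $D_1$ and $D_2$. In new variables $u,v,\ep$ put
\begin{gather*}
A(u)=\langle u^{2a_1},\dots,u^{2a_n}\rangle D_1(1/u),\qquad B(v)=\langle v^{2b_1},\dots,v^{2b_n}\rangle D_2(1+1/v),\\
N=A(u)B(v),\qquad g=uv+\ep(u-v)=(u-\ep)(v+\ep)+\ep^2.
\end{gather*}
The matrices $A$ and $B$ are polynomial and positive definite on $\R$, and $A(0)=B(0)=\1_n$. Over any commutative coefficient ring containing $\ep$, every polynomial in $u,v$ is congruent modulo $g$ to a unique linear combination of $1$ and the powers $u^i$ and $v^j$. We call it the \emph{normal form}. The degrees $\deg_u$ and $\deg_v$ always refer to the normal form.

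Let $\cA$ be the real affine space of $(n+k)\times n$ matrices $Q=E+Q_1(u)+Q_2(v)$ over $\K[u,v]$, where $Q_1(0)=Q_2(0)=0$ and the $j$-th columns of $Q_1$ and $Q_2$ have degrees at most $a_j$ and $b_j$. Consider
\[
Z=\{\,(Q,\ep)\in\cA\times[0,1]\mid Q^*Q\equiv N\bmod g\,\}
\]
and its fibers $Z_\ep$. For $\ep=1$, the conic $g=0$ is parametrized by $u=1/t$ and $v=1/(t-1)$. Multiplying the $j$-th column by $t^{a_j}(t-1)^{b_j}$ identifies $Z_1$ with $X_k(D_1D_2)$, by the partial fraction decomposition. For $\ep=0$, the congruence says that $E+Q_1$ is a factor of $A$ and $E+Q_2$ is a factor of $B$. The same substitutions, applied separately, identify $Z_0$ with $X_k(D_1)\times X_k(D_2)$.

The closed set $Z$ is compact. Otherwise, rescaling an unbounded sequence would give some $\ep\in[0,1]$ and a nonzero matrix $Q$ in normal form with $Q^*Q\equiv0\bmod g$. This $Q$ vanishes at all real points of the conic, which is a hyperbola or a pair of real lines. So $g$ divides $Q$, a contradiction.

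\emph{Step 2: The linearized equation.} Let $\cP$ be the ring of real polynomial functions on $\cA\times\R$, localized at the polynomials in $\ep$ that have no zero in $[0,1]$. From now on $Q$ is the generic element of $\cA$, with coefficients in $\cP\otimes\K$. Write
\begin{equation}\label{eq:division}
Q^*Q-N=\rho+gV
\end{equation}
with $\rho$ in normal form. Both $\rho$ and $V$ are hermitian. Let $I\subseteq\cP$ be the ideal generated by the real and imaginary parts of the coefficients of $\rho$. Its zero set in $\cA\times[0,1]$ is $Z$. Put
\[
\Lambda=(\cP/I)\otimes\K,\qquad R=\Lambda[u,v]/(g),\qquad\Psi(X)=X^*Q+Q^*X.
\]
Over $R$ we have $Q^*Q=N$.

We look for a vector field $\xi=\partial_\ep+X$ with $\xi I\subseteq I$, where $X$ is tangent to $\cA$ and has coefficients in $\cP\otimes\K$. Applying $\xi$ to \eqref{eq:division} gives $\Psi(X)\equiv\xi\rho+(u-v)V\bmod g$. Since $\xi\rho$ is in normal form, the condition $\xi I\subseteq I$ becomes
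\begin{equation}\label{eq:linear}
\Psi(X)=(u-v)V\quad\text{over }R.
\end{equation}
It suffices to solve \eqref{eq:linear} by a matrix $X$ over $R$ that vanishes at $u=v=0$ and whose $j$-th column satisfies $\deg_u\leq a_j$ and $\deg_v\leq b_j$. The coefficients of $X$ can then be lifted to $\cP\otimes\K$.

\emph{Step 3: A solution without side conditions.} Let $f_1=\det(A)$ and $f_2=\det(B)$. Reducing \eqref{eq:division} modulo $I$ and differentiating by $u$ gives $\Psi(\partial_uQ)=A'B+(v+\ep)V$ over $R$, and likewise for $v$. Therefore
\begin{align*}
\Psi\bigl(f_1\partial_uQ-\tfrac12Q\adj(A)A'\bigr)&=(v+\ep)f_1V,\\
\Psi\bigl(f_2\partial_vQ-\tfrac12Q\adj(B)B'\bigr)&=(u-\ep)f_2V,\\
\Psi\bigl(\tfrac12Q\adj(N)V\bigr)&=f_1f_2V.
\end{align*}
Consider a common zero $(u,v,\ep)\in\C^3$ of the four polynomials $g$, $(v+\ep)f_1$, $(u-\ep)f_2$ and $f_1f_2$. If $f_2(v)\neq0$, then $f_1(u)=0$ and $u=\ep$. Now $g=0$ gives $u=\ep=0$, contrary to $f_1(0)=1$. So $f_2(v)=0$, and in the same way $f_1(u)=0$. Hence $z_1=1/u$ and $z_2=1+1/v$ are zeros of $\det(D_1)$ and $\det(D_2)$, and $g=0$ reads
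\[
\ep\,(1+z_1-z_2)=1.
\]
There are thus finitely many common zeros, and by hypothesis none has $\ep\in[0,1]$. By the Nullstellensatz, the ideal of $\R[u,v,\ep]$ generated by the four polynomials contains a polynomial in $\ep$ with no zero in $[0,1]$. This is a unit in $\cP$. As $\Psi$ is $\cP[u,v]$-linear, $V$ lies in its image, and \eqref{eq:linear} has a solution $X$ over $R$.

\emph{Step 4: The side conditions.} We may change $X$ by $SQ$ for any skew-hermitian $S$. We use the following fact about matrices over $\Lambda$. Suppose that $Q_0^*Q_0$ is invertible and $X_0^*Q_0+Q_0^*X_0=0$. With $Q_0^+=(Q_0^*Q_0)^{-1}Q_0^*$, the matrix
\begin{equation}\label{eq:skew}
S=X_0Q_0^+-(X_0Q_0^+)^*+(Q_0^+)^*X_0^*Q_0Q_0^+
\end{equation}
is skew-hermitian and satisfies $SQ_0=X_0$.

The substitution $v=-\ep/(1-\ep u^{-1})$ defines a ring homomorphism $R\to\Lambda((u^{-1}))$. For $e\geq0$, an element has $\deg_u\leq e$ exactly when its expansion is $O(u^e)$. The substitution $u=\ep/(1+\ep v^{-1})$ does the same for $\deg_v$. This works over any coefficient ring, so both degrees are subadditive. In particular $\rho_{ij}$ has $\deg_u\leq a_i+a_j$ and $\deg_v\leq b_i+b_j$. The right hand side of \eqref{eq:linear} obeys the same bounds, because \eqref{eq:division} gives $(u-v)V\equiv-\partial_\ep\rho\bmod g$.

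Suppose that the $j$-th column of $X$ has $\deg_u\leq a_j+e$ for all $j$, where $e\geq1$. Let the $j$-th columns of $X_0$ and $Q_0$ be the coefficients of $u^{a_j+e}$ and of $u^{a_j}$ in the expansions of the $j$-th columns of $X$ and $Q$. Then $Q_0^*Q_0=D_1(0)B(-\ep)$ is invertible over $\Lambda$, and \eqref{eq:linear} gives $X_0^*Q_0+Q_0^*X_0=0$. Replacing $X$ by $X-u^eSQ$, with $S$ from \eqref{eq:skew}, lowers $e$. So we can achieve the bounds on $\deg_u$.

We achieve the bounds on $\deg_v$ in the same way, now with $Q_0^*Q_0=A(\ep)D_2(1)$. The corrections $v^eSQ$ respect the bounds on $\deg_u$. Finally, evaluate \eqref{eq:linear} at $u=v=0$ and apply \eqref{eq:skew} with $Q_0=E$ and $X_0=X(0,0)$. Then $X-SQ$ satisfies all side conditions.

\emph{Step 5: The flow.} Since $\xi I\subseteq I$, on each compact subset of $\cA\times[0,1]$ we have $\|\xi\rho\|\leq C\|\rho\|$ for some constant $C$. The function $\rho$ is $\Un_k$-invariant. So this estimate persists when we average $\xi$ over $\Un_k$, and we may assume that $\xi$ is smooth and invariant. By Gronwall's inequality, an integral curve that meets $Z$ stays in $Z$ while $\ep\in[0,1]$. As $Z$ is compact, the curve exists for all $\ep\in[0,1]$. The flow of $\xi$ is therefore an equivariant homeomorphism from $Z_0$ onto $Z_1$.
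\end{proof}

\begin{thm}\label{thm:product}
Let $M\in\Her_n(\K[t])$ be reduced and $k\geq0$. There is a $\Un_k$-equivariant homeomorphism
\[
X_k(M)\cong\prod_zX_k(\la_z),
\]
where $z$ runs through the zeros of $\det(M)$ in the upper half plane.
\end{thm}
\begin{proof}
The monic Smith normal form $D$ of $M$ is real and reduced. By Lemma~\ref{lem:isometry} and Proposition~\ref{prop:model} we may replace $M$ by $D$. Let $z=x+\ii y$ with $y>0$ be a zero of $\det(D)$ with smallest real part. Write $D=D_1D_2$, where $D_1$ collects all factors $(t-z)(t-\bar z)$ of the diagonal entries. Proposition~\ref{prop:split} applies. Substituting $x+yt$ for $t$ and rescaling the columns moves $z$ to $\ii$. Hence $X_k(D_1)\cong X_k(\la_z)$, again by Lemma~\ref{lem:isometry} and Proposition~\ref{prop:model}. The claim follows by induction on the number of zeros.
\end{proof}

\begin{rem}\label{rem:sphere}
A simple zero has type $(1)$. The space $X_k((1))$ consists of the vectors $(t+a,c)$ with $a\in\K$, $c\in\K^k$, $a+\bar a=0$ and $|a|^2+\|c\|^2=1$. For $\K=\R$ it is the sphere $S^{k-1}\subseteq\R^k$. For $\K=\C$ it is the sphere $S^{2k}\subseteq\R\oplus\C^k$.
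\end{rem}

\section{Factorizations at a Single Zero}\label{sec:local}
Throughout this section $\K=\R$. We compute the dimension and the connected components of $X_k(\la)$. Lists of nonnegative integers are regarded as partitions by sorting them. We put $\la^\flat=(\la_2,\la_3,\dots)$ and
\[
\sigma_j(\la)=\sum_{i>j}\la_i,\qquad\omega_k(\la)=\sum_{j\geq0}\Bigl\lfloor\frac{\sigma_{k+2j}(\la)}2\Bigr\rfloor.
\]
Note that $\omega_k(\la)=\omega_{k-1}(\la^\flat)$ for $k\geq1$.

\subsection{Isotropic Submodules}
Let $Y_k^\circ(T)$ be the open subset of $Y_k(T)$ on which $L$ contains no nonzero submodule.

\begin{lem}\label{lem:smooth}
Let $T$ be a linking space of dimension $2d$. The set $Y_k^\circ(T)$ is nonempty if and only if $T$ can be generated by $k$ elements. In that case it is a manifold of dimension $(k-1)d$.
\end{lem}
\begin{proof}
Suppose that $T$ has $k$ generators. By Lemma~\ref{lem:isometry}, $T$ is isometric to $T_D$ with its form negated, for a reduced diagonal matrix $D$ of size $k$. Then $(W,\lc)\in Y_k^\circ(T)$ by Lemma~\ref{lem:W}.

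Conversely, let $(L,c)\in Y_k^\circ(T)$. We have $t\ker c\subseteq L^\perp=L$. Extend $\beta$ bilinearly to $T_\C$ and let $z\in\C$. The space $L_\C$ contains no eigenvector of $t$, since its real and imaginary parts would span a submodule of $L$. So $(t-z)(\ker c)_\C$ is a subspace of $L_\C$ of dimension at least $d-k$. Its orthogonal complement contains $L_\C\oplus\ker(t-z)$. Hence $\dim\ker(t-z)\leq k$ for all $z$, and $T$ has $k$ generators.

All pairs of a Lagrangian subspace $L$ and a linear map $c\colon L\to\R^k$ form a manifold of dimension $\binom d2+kd$. In it, $Y_k(T)$ is locally given by $\binom{d+1}2$ equations. It remains to show that their differentials are independent at $(L,c)\in Y_k^\circ(T)$. The Lagrangian subspaces near $L$ are the spaces $(1+K)L$, where $K$ maps $L$ to a fixed Lagrangian complement and $\beta(Kx,y)$ is a skew form on $L$. The differential sends $(K,\dot c)$ to the quadratic form
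\[
x\mapsto2\gamma(Kx,x)-2\dot c(x)^Tc(x).
\]
Suppose that $\sum_j\alpha_jx_j\otimes x_j$ annihilates all these forms, where the $x_j\in L$ are linearly independent and $\alpha_j\neq0$. Varying $\dot c$ gives $c(x_j)=0$, so $tx_j\in L$. Varying $K$ then gives $\sum_j\alpha_jx_j\wedge tx_j=0$ in $\bigwedge^2L$. This forces every $tx_j$ into the span of the $x_i$. That span is a submodule of $L$, so it is zero.
\end{proof}

Put $\pi=t-\ii$. Let $V_\la=\bigoplus_j\C[\pi]/(\pi^{\la_j})$, with the symmetric $\C$-bilinear form $\beta(x,y)$ that is the sum over $j$ of the coefficients of $\pi^{\la_j-1}$ in $x_jy_j$. By the square root argument of Lemma~\ref{lem:isometry}, this is the only non-degenerate symmetric form on $V_\la$ for which $\pi$ is self-adjoint, up to module automorphisms.

Let $T$ be the linking space belonging to $X_k(\la)$. Then $T_\C$ is the orthogonal sum of $V_\la$ and its conjugate. The map $U\mapsto U_\C\cap V_\la$ identifies submodules of $T$ with submodules of $V_\la$ and respects orthogonal complements. A Lagrangian subspace on which $\gamma$ vanishes is the same as a Lagrangian submodule. So
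\[
X_0(\la)\cong\Lag(\la),
\]
where $\Lag(\la)$ is the complex projective variety of Lagrangian submodules of $V_\la$.

More generally, let $I_{k,l}(\la)$ be the complex variety of isotropic submodules $U\subseteq V_\la$ of dimension $l$ such that $U^\perp/U$ can be generated by $k$ elements. It is empty for $k<0$ or $l<0$. For $(L,c)\in Y_k(T)$, let $U$ be the largest submodule of $T$ contained in $L$. Then $c$ vanishes on $U$ because $\gamma$ does. The map $(L,c)\mapsto U$ is semialgebraic, and its fiber over an isotropic submodule $U$ is $Y_k^\circ(U^\perp/U)$. Lemma~\ref{lem:smooth} therefore gives
\begin{equation}\label{eq:dim}
\begin{split}
\dim X_k(\la)&=(k-1)|\la|+2e_k(\la),\\
\text{where}\quad e_k(\la)&=\max_l\bigl(\dim_\C I_{k,l}(\la)-(k-1)l\bigr).
\end{split}
\end{equation}

\subsection{The Dimension}
We compute $e_k(\la)$ by shortening the largest parts of $\la$.

\begin{lem}\label{lem:recursion}
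Suppose that the largest part $m\geq1$ of $\la$ occurs $p$ times, and put $q=\lceil p/2\rceil$. Let $\la'$ arise from $\la$ by lowering each of these $p$ parts by one and, if $p$ is odd, the last of them by one more. Then $I_{k,l}(\la)$ is a union of constructible sets $I'$ and $I''$ with
\[
\dim_\C I'=l+\dim_\C I_{k-1,l}(\la^\flat),\qquad\dim_\C I''\leq\binom q2+\dim_\C I_{k,l-q}(\la').
\]
If $m=1$ and $p$ is odd, the second statement means $I''=\emptyset$. If $p=1$ and $m\geq2$, then moreover $\Lag(\la)\cong\Lag(m-2,\la^\flat)$.
\end{lem}
\begin{proof}
Let $V=V_\la$. Call $x\in V$ \emph{regular} if $\beta(\pi^{m-1}x,x)\neq0$. Such an element generates a non-degenerate submodule of type $(m)$, whose orthogonal complement is isometric to $V_{\la^\flat}$. Let $I'$ consist of those $U$ for which $U^\perp$ contains a regular element, and let $I''$ be its complement.

Consider the pairs $(x,U)$ with $U\in I'$ and $x\in U^\perp$ regular. For fixed $U$, the element $x$ varies in a nonempty open subset of $U^\perp$, of dimension $|\la|-l$. The regular elements form a nonempty open subset of $V$. For each of them, $U$ varies in a copy of $I_{k-1,l}(\la^\flat)$, since $x$ generates a direct summand of $U^\perp/U$. Comparing the two counts gives $\dim_\C I'$.

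The $p$-dimensional space $S=\pi^{m-1}V$ carries the non-degenerate symmetric form $b(\pi^{m-1}x,\pi^{m-1}y)=\beta(\pi^{m-1}x,y)$. The $b$-orthogonal complement of $\pi^{m-1}U^\perp$ is $U\cap S$. If $U\in I''$, then $\pi^{m-1}U^\perp$ is $b$-isotropic. Hence $U$ contains the $b$-orthogonal complement $R\subseteq S$ of a maximal $b$-isotropic subspace. These spaces $R$ have dimension $q$ and form a variety of dimension $\binom q2$. They are submodules, and they are isotropic for $\beta$ except when $m=1$ and $p$ is odd. In that case $I''$ is empty.

In all other cases $R^\perp/R$ has type $\la'$. To see this, write the sum of the first $p$ summands of $V$ as $S\otimes\C[\pi]/(\pi^m)$. Decompose $S$ orthogonally into hyperbolic planes, each meeting $R$ in an isotropic line, and, if $p$ is odd, one more line contained in $R$. Each plane contributes $(m-1,m-1)$ to the type of $R^\perp/R$, and the line contributes $m-2$. Now $U\mapsto U/R$ gives the bound on $\dim_\C I''$.

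A Lagrangian submodule contains no regular element. If $p=1$, it therefore contains $R=S$, and this gives the last statement.
\end{proof}

\begin{lem}\label{lem:onezero}
There are the following semialgebraic homeomorphisms.
\begin{enumerate}[\rm(a)]
\item $X_1(\la)\cong\Lag(|\la|,\la)$. Here $-1\in\Or_1$ corresponds to the isometry $(-1)\oplus1$ of $V_{(|\la|)}\oplus V_\la$.
\item $\Lag(\mu)\cong X_1(\mu^\flat)$ whenever $|\mu|$ is even.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M$ be reduced. By \cite[Lemma~4.3]{HS}, each $Q\in F_{n+1}(M)$ can be extended by one column to a square factor of $M\oplus\langle\det(M)\rangle$. The column is unique up to sign and consists of the signed maximal minors of $Q$. For $Q\in X_1(M)$, exactly one sign gives a normalized factor $P$. Hence $X_1(M)\cong X_0(M\oplus\langle\det(M)\rangle)$. With $\tau=\1_n\oplus\langle-1\rangle$, the factor $\tau Q$ corresponds to $\tau P\tau$. By \eqref{eq:iota}, this replaces the Lagrangian subspace $L$ of $P$ by $\tau L$. This proves (a).

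By Lemma~\ref{lem:recursion}, $\Lag(a+2,\mu^\flat)\cong\Lag(a,\mu^\flat)$ for all $a\geq\mu_2$. The numbers $\mu_1$ and $|\mu^\flat|$ are at least $\mu_2$ and have the same parity. So (b) follows from (a).
\end{proof}

\begin{prop}\label{prop:dim}
The space $X_k(\la)$ is empty if $k=0$ and $|\la|$ is odd. In all other cases
\[
\dim X_k(\la)=(k-1)|\la|+2\omega_k(\la).
\]
\end{prop}
\begin{proof}
A space of odd dimension has no Lagrangian subspace, which gives the first claim. By \eqref{eq:dim} we have to show $e_k(\la)=\omega_k(\la)$ in the other cases. We prove both inequalities by induction on $|\la|$. Both sides vanish for the empty partition.

For the upper bound we use Lemma~\ref{lem:recursion} and its notation. The sets $I'$ contribute $e_{k-1}(\la^\flat)$ to the maximum in \eqref{eq:dim}, and this is at most $\omega_k(\la)$ by induction. The sets $I''$ contribute at most
\[
\binom q2-(k-1)q+e_k(\la')\leq\binom{q+1}2-kq+\omega_k(\la').
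\]
For $i\leq2\lfloor p/2\rfloor$, the $i$ largest parts of $\la'$ equal $m-1$, so $\sigma_i(\la)-\sigma_i(\la')=2q-i$. This difference is nonnegative for all $i$, and $\lceil i/2\rceil\geq q$ for $i>2\lfloor p/2\rfloor$. Thus it is always at least $2(q-\lceil i/2\rceil)$. We conclude that
\[
\omega_k(\la)-\omega_k(\la')\geq\sum_{j=0}^{q-1}\bigl(q-j-\lceil k/2\rceil\bigr)\geq\binom{q+1}2-kq.
\]
Hence $e_k(\la)\leq\omega_k(\la)$. For the lower bound there are three cases.

Case 1: $k\geq2$, or $k=1$ and $\sigma_1(\la)$ is even. The sets $I'$ and the induction hypothesis give $e_k(\la)\geq e_{k-1}(\la^\flat)=\omega_k(\la)$.

Case 2: $k=0$ and $|\la|$ is even. By Lemma~\ref{lem:onezero}(b) and induction, $\dim X_0(\la)=2\omega_1(\la^\flat)=2\omega_0(\la)-|\la|$.

Case 3: $k=1$ and $\sigma_1(\la)$ is odd. Let $\tilde\la$ arise from $\la$ by lowering $\la_p$ by one. Since $|\la|-m$ is odd and positive, Lemmas~\ref{lem:recursion} and~\ref{lem:onezero} give
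\[
X_1(\la)\cong\Lag(|\la|,\la)\cong\Lag(m-1,\la)\cong X_1(\tilde\la).
\]
We have $\sigma_i(\tilde\la)=\sigma_i(\la)$ for $i\geq p$. For odd $i<p$, the number $\sigma_i(\la)=\sigma_1(\la)-(i-1)m$ is odd and $\sigma_i(\tilde\la)=\sigma_i(\la)-1$. So $\omega_1(\tilde\la)=\omega_1(\la)$, and induction applies.
\end{proof}

\subsection{Connected Components}
We begin with $k=0$ and $k=1$.

\begin{prop}\label{prop:components}
\begin{enumerate}[\rm(a)]
\item The space $X_1((m))$ consists of $m+1$ points. The element $-1\in\Or_1$ fixes exactly one of them if $m$ is even, and none if $m$ is odd.
\item Let $|\mu|$ be even. If $\mu$ has at most two parts, then $X_0(\mu)$ consists of $\mu_2+1$ points. Otherwise it has exactly two connected components.
\item If $\la$ has at least two parts, then $X_1(\la)$ has exactly two connected components. They are exchanged by $-1\in\Or_1$ if and only if $|\la|$ is odd.
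\end{enumerate}
\end{prop}
\begin{proof}
The elements $(P,C)$ of $X_1((m))$ are given by $P+\ii C=(t-\ii)^j(t+\ii)^{m-j}$ with $0\leq j\leq m$, and $-1$ acts by $j\mapsto m-j$. This proves (a) and, by Lemma~\ref{lem:onezero}(b), the first case of (b).

Now let $\mu$ have at least three parts. The variety $\Lag(\mu)$ is nonempty by Proposition~\ref{prop:dim}. Call two of its points \emph{neighbors} if their intersection has codimension one in each of them. We claim that the neighbors of any $U\in\Lag(\mu)$ form a nonempty connected set.

The submodules of codimension one in $U$ are the spaces $U_0=U\cap x^\perp$, where $x$ spans a line in $Z=\{\,x\in V_\mu\mid\pi x\in U\,\}/U$. The plane $U_0^\perp/U_0$ has exactly one isotropic line besides $U/U_0$. That line is a submodule if and only if $\pi$ annihilates the plane, that is, if and only if $\beta(\pi x,x)=0$. So the neighbors of $U$ are parametrized by the quadric $\beta(\pi x,x)=0$ in the complex projective space of $Z$. This quadric is nonempty and connected unless the form is non-degenerate and $\dim Z\leq2$. The image of $\ker\pi$ in $Z$ lies in the radical of the form. If the form is non-degenerate, we therefore have $\ker\pi\subseteq U$ and
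\[
\dim Z=\dim U/\pi U=\dim\ker\pi\geq3.
\]
This proves the claim.

Any two distinct points $U,U'\in\Lag(\mu)$ are joined by a chain of neighbors. Indeed, choose $x\in U'\setminus U$ with $\pi x\in U$. Then $(U\cap x^\perp)+\C x$ is a neighbor of $U$ whose intersection with $U'$ is larger than $U\cap U'$. By the claim, the ends of a chain with an even number of steps lie in the same component. So there are at most two components. The variety of all Lagrangian subspaces of $V_\mu$ has two connected components, and neighbors lie in different ones. This proves (b).

An isometry exchanges the two components of the Lagrangian Grassmannian exactly when its determinant is $-1$. So (c) follows from Lemma~\ref{lem:onezero}(a).
\end{proof}

\begin{prop}\label{prop:connected}
For $k\geq2$ and every reduced $M$, the space $X_k(M)$ is connected.
\end{prop}
\begin{proof}
We may assume $d\geq1$. We keep the vector space $T=T_M$ and the form $\beta$, and we vary the operator $t$. Let $\cS$ be the set of self-adjoint operators on $T$ without real eigenvalues. It is open in a vector space of dimension $d(2d+1)$. Each $\tau\in\cS$ defines a linking space $T_\tau$. The projection
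\[
p\colon\{\,(\tau,L,c)\mid\tau\in\cS,\ (L,c)\in Y_k(T_\tau)\,\}\to\cS
\]
is proper. Let $\cS^\circ\subseteq\cS$ be the set of operators with simple eigenvalues. By Lemma~\ref{lem:isometry}, Proposition~\ref{prop:model}, Theorem~\ref{thm:product} and Remark~\ref{rem:sphere}, the fibers over $\cS^\circ$ are homeomorphic to $(S^{k-1})^d$. So they are nonempty and connected.

The characteristic polynomials of the elements of $\cS\setminus\cS^\circ$ form a set of dimension at most $2d-2$. By Lemma~\ref{lem:isometry}, each of them belongs to finitely many orbits of the orthogonal group $\Or(\beta)$, which has dimension $d(2d-1)$. So $\cS\setminus\cS^\circ$ has codimension at least two. For every open ball $B\subseteq\cS$, it follows that $B\cap\cS^\circ$ is connected, and by properness so is $p^{-1}(B\cap\cS^\circ)$.

If we allow $\tau$ to have real eigenvalues, the triples $(\tau,L,c)$ form an affine bundle over a vector bundle over the Lagrangian Grassmannian. This is a real analytic manifold whose components are permuted transitively by $\Or(\beta)$. The discriminant of $\tau$ is an invariant analytic function on it that does not vanish identically. Its zero set is therefore nowhere dense. Hence $p^{-1}(B\cap\cS^\circ)$ is dense in $p^{-1}(B)$, and $p^{-1}(B)$ is connected. For the balls $B$ centered at $t$, these sets form a basis of neighborhoods of the compact fiber $Y_k(T_M)$. So this fiber is connected.
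\end{proof}

\section{Proof of the Main Theorems}\label{sec:proofs}
We first assemble the results that hold over both $\R$ and $\C$.

\begin{thm}\label{thm:smith}
Let $M$ and $N$ be positive semidefinite matrices over $\K[t]$ of ranks $n$ and $m$, with the same type at every non-real point. Then there is a biregular map $\Gram(M)\to\Gram(N)$ that takes $\Phi_{n+k}(M)$ onto $\Phi_{m+k}(N)$ for every $k\geq0$. In particular, this holds if $N$ is the monic Smith normal form of $M$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:reduced} we may assume that $M$ and $N$ are reduced. Then $T_M$ and $T_N$ are isomorphic modules, so they are isometric by Lemma~\ref{lem:isometry}. Now apply Proposition~\ref{prop:model} to both. The monic Smith normal form is positive semidefinite because it is congruent to $M$ over $\K(t)$, see \cite[Theorem~3.7]{HS}.
\end{proof}

\begin{cor}\label{cor:spheres}
Let $M\in\Her_n(\K[t])$ be positive semidefinite with square free determinant of degree $2d>0$.
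\begin{enumerate}[\rm(a)]
\item If $\K=\R$, then $\Phi_{n+k}(M)$ is homeomorphic to $(S^{k-1})^d/\Or_k$ for every $k\geq1$. There is a homeomorphism $\Gram(M)\to\cE_d$ that lowers every rank by $n$.
\item If $\K=\C$, then $\Phi_{n+k}(M)$ is homeomorphic to $(S^{2k})^d/\Un_k$ for every $k\geq0$, where $S^{2k}\subseteq\R\oplus\C^k$.
\end{enumerate}
\end{cor}
\begin{proof}
A nonnegative square free polynomial has no real zero. So the descriptions of $\Phi_{n+k}(M)$ follow from Lemma~\ref{lem:reduced}, \eqref{eq:quotient}, Theorem~\ref{thm:product} and Remark~\ref{rem:sphere}.

Let $\K=\R$ and let $M$ be reduced. Its Gram matrices have size $n+d$, so $\Gram(M)=X_d(M)/\Or_d$. Taking inner products identifies $(S^{d-1})^d/\Or_d$ with $\cE_d$. A point of $X_d(M)$ has a Gram matrix of rank $n+j$ exactly when its stabilizer is conjugate to $\Or_{d-j}$. The same condition characterizes the tuples in $(S^{d-1})^d$ of rank $j$. An equivariant homeomorphism preserves stabilizers, and the statement on ranks follows.
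\end{proof}

\begin{rem}
The homeomorphism with $\cE_d$ cannot be chosen affine in general. The Gram spectrahedron of a positive sextic has no edges \cite[Section~6]{Sch}, while $\cE_3$ has six.
\end{rem}

\subsection{Arbitrary Determinants}
From now on $\K=\R$.

\begin{thm}\label{thm:general}
Let $M\in\Sym_n(\R[t])$ be positive semidefinite with $\det(M)\neq0$. Define $d$, $\delta_p$, $h_p$, $\kappa$, $\eta$ and $m_1,\dots,m_l$ as in the introduction.
\begin{enumerate}[\rm(a)]
\item Let $0\leq k\leq d$, and assume that $\det(M)$ is a square if $k=0$. Then
\[
\dim\Phi_{n+k}(M)=(k-1)d-\binom k2+\sum_{j\geq0}h_{n-k-2j}.
\]
For $k\geq d$ we have $\Phi_{n+k}(M)=\Gram(M)$.
\item For $k\geq2$ the space $\Phi_{n+k}(M)$ is connected.
\item The space $\Phi_{n+1}(M)$ has $2^{\kappa-1}\bigl(\eta+\prod_j(m_j+1)\bigr)$ connected components. It is finite if and only if $\delta_{n-1}$ has no multiple non-real zero.
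\item Let $\det(M)$ be a square. Then $\Phi_n(M)$ has $\prod_zc_z$ connected components. Here $z$ runs through the zeros of $\det(M)$ in the upper half plane, and $c_z=\la_{z,2}+1$ if $M(z)$ has corank at most two, while $c_z=2$ otherwise. It is finite if and only if $\delta_{n-2}$ has no multiple non-real zero.
\end{enumerate}
\end{thm}
\begin{proof}
The order of $\delta_{n-i}$ at a non-real point $z$ is $\sigma_i(\la_z)$. The real zeros of $\det(M)$ have even multiplicity, so $\det(M)$ is a square exactly when all $|\la_z|$ are even. Thus all statements depend only on the types, and we may assume that $M$ is reduced. Gram matrices then have size $n+d$, which gives the last claim of (a). Part (b) is Proposition~\ref{prop:connected}.

Let $g_k$ be the right hand side of the formula in (a). Summing over the zeros in the upper half plane, we have
\[
g_k=(k-1)d-\binom k2+2\sum_z\omega_k(\la_z).
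\]
The dimension of a semialgebraic set is a topological invariant. So Theorem~\ref{thm:product} and Proposition~\ref{prop:dim} give $\dim X_k(M)-\binom k2=g_k$, except that $X_0(M)$ is empty if $\det(M)$ is not a square.

Let $\varphi_j$ be the dimension of the set of points of rank exactly $n+j$ in $\Gram(M)$. The fiber of $X_k(M)$ over such a point is $\Or_k/\Or_{k-j}$. Hence
\[
\dim X_k(M)-\binom k2=\max_{j\leq k}\Bigl(\varphi_j-\binom{k-j}2\Bigr).
\]
This number lies between $\varphi_k$ and $\max_{j\leq k}\varphi_j$, so
\[
\dim\Phi_{n+k}(M)=\max_{j\leq k}\varphi_j=\max_{j\leq k}\Bigl(\dim X_j(M)-\binom j2\Bigr).
\]
For (a) it remains to show that $g_k\leq g_{k+1}$ when $k<d$. From $\omega_{k+1}\geq\omega_{k+2}=\omega_k-\lfloor\sigma_k/2\rfloor$ we get
\[
g_{k+1}-g_k\geq d-k-\sum_z\sigma_k(\la_z).
\]
If the sum is zero, we are done. Otherwise some $\la_z$ has more than $k$ parts. Then $\sigma_k(\la_z)\leq|\la_z|-k$, and the sum is at most $d-k$. This proves (a).

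By Theorem~\ref{thm:product} and Proposition~\ref{prop:components}, the space $X_1(M)$ has $2^\kappa\prod_j(m_j+1)$ components, and $-1\in\Or_1$ maps exactly $2^\kappa\eta$ of them to themselves. The number of orbits is the average of these two numbers, which is the count in (c). The count in (d) follows from Theorem~\ref{thm:product} and Proposition~\ref{prop:components}(b). Finally, $\dim X_1(M)=2\sum_z\omega_1(\la_z)$ vanishes exactly when $\sigma_1(\la_z)\leq1$ for all $z$. In the situation of (d), $\dim X_0(M)=2\sum_z\omega_2(\la_z)$ vanishes exactly when $\sigma_2(\la_z)\leq1$ for all $z$. These are the two criteria for finiteness.
\end{proof}

We can now say exactly for which matrices the determinant governs the factorizations of all sizes.

\begin{cor}\label{cor:det}
Let $M\in\Sym_n(\R[t])$ be positive semidefinite with $\det(M)\neq0$. The following are equivalent.
\begin{enumerate}[\rm(i)]
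\item $\rk M(z)\geq n-1$ for all $z\in\C\setminus\R$.
\item For every $k\geq0$ there is a biregular map $\Phi_{n+k}(M)\to\Phi_{1+k}(\det(M))$.
\item For $k=0$ and $k=1$, the sets $\Phi_{n+k}(M)$ and $\Phi_{1+k}(\det(M))$ have the same cardinality.
\end{enumerate}
\end{cor}
\begin{proof}
Condition (i) says that $M$ and $\langle\det(M)\rangle$ have the same types. So it implies (ii) by Theorem~\ref{thm:smith}, and this step works over $\C$ as well. Clearly (ii) implies (iii).

Assume (iii), and let $M$ be reduced. The sets in (iii) are finite, since those for $\det(M)$ are. The fixed points of $-1$ in $X_1(M)$ form $X_0(M)$, so $|X_1(M)|=2|\Phi_{n+1}(M)|-|\Phi_n(M)|$. Hence $|X_1(M)|=|X_1(\det(M))|$. The left side is $2^\kappa\prod_j(m_j+1)$. On the right side, each of the $\kappa$ factors $2$ is replaced by $|\la_z|+1\geq3$. Therefore $\kappa=0$.
\end{proof}

\begin{rem}\label{rem:question}
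Let $g,h\in\R[t]^2$ satisfy $g^Tg=h^Th=f$, and let $\cO$ be the ring of rational functions whose denominators are coprime to $f$. Hanselka and Sinn \cite[Section~4]{HS} ask whether $g$ and $h$ must be equivalent under $\Or_2(\R)$ if, padded with zeros, they are equivalent under $\Or_n(\cO)$. This fails for every $n\geq3$. Take
\[
f=(t^2+1)(t^2+4),\qquad g=(t^2-2,\,3t)^T,\qquad h=(t^2+2,\,t)^T.
\]
The entries of $g$ and $h$ span different real vector spaces, so $g$ and $h$ are not equivalent under $\Or_2(\R)$. For $w=(-4,3t,-t)^T$, the polynomial $w^Tw=10t^2+16$ is a unit in $\cO$. The reflection along $w$ therefore lies in $\Or_3(\cO)$, and it maps $(t^2-2,3t,0)^T$ to $(t^2+2,0,t)^T$. Exchanging the last two coordinates gives $h$ padded with a zero.
\end{rem}

\begin{thebibliography}{ORSV15}

\bibitem[BPSV19]{BPSV}
G.~Blekherman, D.~Plaumann, R.~Sinn, and C.~Vinzant.
Low-rank sum-of-squares representations on varieties of minimal degree.
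\emph{Int. Math. Res. Not. IMRN}, 2019. arXiv:1606.04387.

\bibitem[CN18]{CN}
T.-H.~Chen and D.~Nadler.
Real and symmetric quasi-maps.
arXiv:1805.06564, 2018.

\bibitem[CPSV16]{CPSV}
L.~Chua, D.~Plaumann, R.~Sinn, and C.~Vinzant.
Gram spectrahedra.
arXiv:1608.00234, 2016.

\bibitem[ESS16]{ESS}
L.~Ephremidze, I.~Selesnick, and I.~Spitkovsky.
On non-optimal spectral factorizations.
arXiv:1609.02058, 2016.

\bibitem[GW24]{GW}
S.~Gift and H.~J.~Woerdeman.
Real factorization of positive semidefinite matrix polynomials.
\emph{Linear Algebra Appl.}, 683:125--150, 2024.

\bibitem[HS19]{HS}
C.~Hanselka and R.~Sinn.
Positive semidefinite univariate matrix polynomials.
\emph{Math. Z.}, 292:83--101, 2019. Statement numbers refer to arXiv:1707.08261.

\bibitem[Kat99]{Kat}
H.~Katsurada.
An explicit formula for Siegel series.
\emph{Amer. J. Math.}, 121:415--452, 1999.

\bibitem[Kne57]{Kne}
M.~Kneser.
Klassenzahlen definiter quadratischer Formen.
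\emph{Arch. Math.}, 8:241--250, 1957.

\bibitem[LMP95]{LMP}
A.~Lindquist, G.~Michaletzky, and G.~Picci.
Zeros of spectral factors, the geometry of splitting subspaces, and the algebraic Riccati inequality.
\emph{SIAM J. Control Optim.}, 33:365--401, 1995.

\bibitem[LR95]{LR}
P.~Lancaster and L.~Rodman.
\emph{Algebraic Riccati Equations}.
Oxford University Press, 1995.

\bibitem[ORSV15]{ORSV}
J.~C.~Ottem, K.~Ranestad, B.~Sturmfels, and C.~Vinzant.
Quartic spectrahedra.
\emph{Math. Program.}, 151:585--612, 2015.

\bibitem[PR02]{PR}
M.~A.~Petersen and A.~C.~M.~Ran.
Symmetric nonsquare factorization of selfadjoint rational matrix functions and algebraic Riccati inequalities.
In \emph{Proceedings of MTNS 2002}, University of Notre Dame, 2002.

\bibitem[Sch18]{Sch}
C.~Scheiderer.
Extreme points of Gram spectrahedra of binary forms.
arXiv:1802.05513, 2018.

\end{thebibliography}
\end{document}
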